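# Leech's tree-labelling problem: the asymptotic answer, and finiteness in every bounded diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L(n)$ be the largest $k$ such that some edge-weighted tree on $n$ vertices has each of $1,2,\dots,k$ as a distance. Trivially $L(n)\le\binom n2$, and the trees attaining this bound are the Leech trees. We prove that $L(n)=\binom n2-O(n^{5/3})$, which solves Leech's problem asymptotically. In the other direction, we prove that every Leech tree on $n$ vertices has a path containing more than $\frac1\pi\log n-3$ vertices of degree at least three. This proves the finiteness conjecture of Székely, Wang and Zhang for trees of any bounded diameter and for all their subdivisions. Neither proof uses computation.

## 1. Introduction

A *weighted tree* is a finite tree with positive integer edge weights. The distance $d(x,y)$ is the total weight of the path from $x$ to $y$. The *distance set* is the set of distances between distinct vertices. We write $[a,b]$ for the set of integers from $a$ to $b$.

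The *hop diameter* is the largest number of edges on a path. A *branch vertex* is a vertex of degree at least three. A *caterpillar* is a tree consisting of a path with leaves attached.

Leech's tree-labelling problem [11], see also [7, C10] and [14], asks for the largest $k=L(n)$ such that the distance set of some weighted tree on $n$ vertices contains $[1,k]$. There are only $\binom n2$ pairs of vertices, so $L(n)\le\binom n2$. A tree with distance set $[1,\binom n2]$ is a *Leech tree*. There are two basic questions: when is the bound attained, and how close to it can one come?

### Previous results

**Attaining the bound.** Leech found five Leech trees, of orders $2,3,4,4,6$, and no others are known. Taylor [17] proved that the order must be a square or a square plus two. Computer searches excluded orders $9$ and $11$ (Székely, Wang and Zhang [16]), $16$ (Calhoun, Ferland, Lister and Polhill [2]), and recently $18$ (Ghodsi [5] and, independently, Meng [13]).

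Székely, Wang and Zhang conjectured that there are only finitely many Leech trees, and bounded their degrees and path lengths. The conjecture has been proved for a few shapes.

- Varghese, Lakshmanan and Arumugam [18] settled hop diameter three.
- Luo and Yu [12] proved finiteness for hop diameter four.
- Meng [13] excluded all spiders (trees with at most one branch vertex) of order at least five.

**Approaching the bound.** For $n=2,\dots,10$ the values of $L(n)$ are $1,3,6,9,15,20,26,34,41$ [14]. The best asymptotic lower bounds I know of come from paths, for which the problem is that of difference bases. The constructions of Rédei and Rényi [15], Leech [10] and Golay [6], and a recent refinement [4], give about $0.38\,n^2$. Paths cannot exceed $(0.411+o(1))n^2$ [10, 1]. If the distance set must be *exactly* an initial interval, Wichmann's rulers [19] give $(\frac13+o(1))n^2$.

### New results

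The first theorem shows that the trivial upper bound is asymptotically correct, even when the distance set must be exactly an initial interval.

**Theorem 1.**

**(a)** For every $n\ge2$ there is a weighted tree on $n$ vertices whose distance set is exactly $[1,k]$, where
$$k\ \ge\ \tfrac12n^2-50\,n^{5/3}.$$
The tree can be chosen to be a caterpillar, or to have maximum degree at most three. In particular,
$$L(n)=\binom n2-O(n^{5/3}).$$

**(b)** For every $\varepsilon>0$ there is a $D$ such that, for all large $n$, some weighted caterpillar on $n$ vertices of hop diameter at most $D$ has distance set $[1,k]$ with $k\ge(1-\varepsilon)\binom n2$.

The trees in (a) fail to be Leech trees only because at most $50n^{5/3}$ of their distances are repeated.

The second theorem concerns trees with no repeated distance.

**Theorem 2.** Let $T$ be a weighted tree on $n\ge 2$ vertices whose $\binom n2$ distances are distinct, and let $\Delta$ be the largest distance. Suppose that no path of $T$ contains more than $b$ branch vertices. Then
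$$\Delta\ \ge\ \Bigl(1+e^{-\pi(b+5/2)}\Bigr)\binom n2-n.$$
If $T$ is a Leech tree, then $n<2e^{\pi(b+5/2)}$, and hence $b>\frac1\pi\log n-3$.

In a tree of hop diameter at most $D$, or in any subdivision of one, a path contains at most $D-1$ branch vertices. This gives the following.

**Corollary 3.** For every $D$, only finitely many Leech trees have hop diameter at most $D$ or are subdivisions of a tree of hop diameter at most $D$. Each has fewer than $2e^{\pi(D+3/2)}$ vertices. In particular, only finitely many Leech trees have a given number of leaves, or a given number of branch vertices.

I do not prove the full finiteness conjecture. It remains open for trees in which some path contains more than $\frac1\pi\log n-3$ branch vertices.

### Sources of the ideas

Theorem 1 transfers a configuration from a finite group to the integers by repeating it periodically. This device is familiar from work on difference bases and generalized Sidon sets [15, 3]. Sidon-type arguments were applied to Leech trees in [16] and [12]. The logarithm in Theorem 2 comes from summing over many scales, as in Erdős's theorem on the density of infinite Sidon sets [8, Chapter II].

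## 2. The construction

The starting point is the following fact.

$$\text{As }(s,t)\text{ runs over }0\le s<t<K,\text{ the numbers }\binom{t+1}2-s\text{ run over }\Bigl[1,\binom K2\Bigr].\tag{1}$$

Indeed, for fixed $t$ they fill the interval $[\binom t2+1,\binom{t+1}2]$.

These numbers are the distances between $K$ points hanging from a line, if the $s$-th point hangs at position $s(s+3)/4$ by a segment of length $s(s-1)/4$. This does not yet give a good tree, because the attachment points must also be counted as vertices.

We therefore hang many vertices from each attachment point. Their heights are taken from lines in a finite plane, and each number in (1) expands into a long interval of distances.

### 2.1. Bunches

A *bunch* consists of an integer *position* $p$ and a finite set $H$ of positive integer *heights*.

Given bunches with distinct positions, build a weighted tree as follows. Each bunch has a *root*. Join the roots in order of position by a path, the *spine*, and weight each spine edge by the difference of the two positions. To the root of each bunch attach $|H|$ further vertices whose distances from that root are the elements of $H$. We use one of two ways to do this.

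- Attach them as leaves. The resulting tree is a caterpillar.
- Attach them along one path, in increasing order of height. The resulting tree has maximum degree at most three.

For a vertex $z$, let $p(z)$ be the position of its bunch and $h(z)$ its height, where roots have height $0$. Put
$$u(z)=h(z)-p(z),\qquad v(z)=h(z)+p(z).$$
In both versions of the tree,
$$\begin{aligned}d(z,z')&=u(z)+v(z')&&\text{if }p(z)<p(z'),\\ d(z,z')&\le u(z)+v(z')&&\text{if }p(z)=p(z').\end{aligned}\tag{2}$$

### 2.2. Lines in a finite plane

Fix a prime $q$, an integer $K$ with $7\le K\le q$, and an even integer $R\ge4$. Put
$$Q=q(R-1),\qquad M=Q^2-1,\qquad B=\binom K2M,\qquad c=q(Q+1).$$
Then $Q\ge21$ is odd and $M$ is even. Since $q\le Q/3$, we also have $c\le Q^2/2$.

Write $\langle a\rangle$ for the least nonnegative residue of $a$ modulo $q$. For $0\le s<K$, encode the line of slope $s$ in $\mathbb F_q^2$ as
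$$W_s=\{x+Q\langle sx\rangle:\ 0\le x<q\}.$$
This is a set of $q$ integers in $[0,c-Q-1]$.

**Lemma 4.** Let $0\le s<t<K$. Every integer in $[c,c+M]$ has the form
$$w+w'+qi+qQj,\qquad w\in W_s,\quad w'\in W_t,\quad 0\le i,j<R.$$

*Proof.* Since $c=q+Qq$ and $M=Q^2-1$, the integer can be written as $X+QY$ with
$$X,Y\in[q,q+Q-1]=[q,qR-1].$$
Since $s\not\equiv t\pmod q$, there are $x,y\in[0,q-1]$ with
$$x+y\equiv X,\qquad sx+ty\equiv Y\pmod q.$$
The numbers $X-x-y$ and $Y-\langle sx\rangle-\langle ty\rangle$ are multiples of $q$ lying strictly between $-q$ and $qR$. So they equal $qi$ and $qj$ for some $0\le i,j<R$. Take $w=x+Q\langle sx\rangle$ and $w'=y+Q\langle ty\rangle$. $\square$

### 2.3. The tree

**Proposition 5.** There is a system of $KR+4$ bunches whose tree, in either version, has at most $(K+10)R(q+1)$ vertices and has distance set exactly $[1,B+8Q^2]$.

*Proof.* Put
$$U=4Q^2,\qquad V=B+4Q^2.$$
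We shall check that every vertex satisfies
$$u(z)\le U,\qquad v(z)\le V.\tag{3}$$
By (2), every distance is then at most $U+V=B+8Q^2$. It suffices to check (3) for non-root vertices, since a root has smaller $u$ and $v$ than the other vertices of its bunch. We realize all of $[1,U+V]$ in three steps.

**Step 1: the main range.** For $0\le s<K$ and $0\le i<R$, define bunch $(s,i)$ to have position $p_{s,i}$ and height set $\ell_{s,i}+W_s$, where
$$p_{s,i}=\frac12\left(\frac{s(s+3)}2M+q(Q-1)i\right),\qquad \ell_{s,i}=1+\frac12\left(\binom s2M+q(Q+1)i\right).$$
These are integers, because $M$ and $Q\pm1$ are even.

The positions increase strictly in the lexicographic order of $(s,i)$, starting from $p_{0,0}=0$. Indeed, they increase with $i$, and
$$2(p_{s+1,0}-p_{s,R-1})=(s+2)M-Q(Q-1)>0.$$

The vertex of height $\ell_{s,i}+w$ in bunch $(s,i)$ has
$$u=1-sM+qi+w,\qquad v=1+\binom{s+1}2M+qQi+w.\tag{4}$$
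Thus $u\le c$ and $v\le B+Q^2+c$, so (3) holds.

Let $s<t$. By (2) and (4), the distances between non-root vertices of bunches $(s,i)$ and $(t,j)$ are
$$2+\left(\binom{t+1}2-s\right)M+(w+w'+qi+qQj),\qquad w\in W_s,\ w'\in W_t.$$
By Lemma 4 and (1), the distance set contains $2+mM+[c,c+M]$ for every $m\in[1,\binom K2]$. The union of these intervals is $[2+c+M,\ 2+c+M+B]$. Since $Q^2\le 2+c+M\le2Q^2$, the distance set contains
$$[2Q^2,\ B+Q^2].\tag{5}$$

**Step 2: the smallest distances.** Add two bunches:

- one at position $-1$, with heights $\alpha$ for $1\le\alpha<2Q$;
- one at position $-2$, with heights $2Q\beta$ for $1\le\beta<2Q$.

Their vertices satisfy $v\le u\le2Q(2Q-1)+2\le U$, so (3) holds. Including the two roots, the distances between these bunches are $1+\alpha+2Q\beta$ for $0\le\alpha,\beta<2Q$. They fill
$$[1,\ 4Q^2].\tag{6}$$

**Step 3: the largest distances.** Let $P=p_{K-1,R-1}+1$. Then
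$$2P=B+(K-1)M+Q^2-Q+2,$$
so $B\le2P\le B+KM$. Add two more bunches:

- one at position $-3$, with heights $U-3-\alpha$ for $0\le\alpha<3Q$;
- one at position $P$, with heights $V-P-3Q\beta$ for $0\le\beta<3Q$.

The heights in the first bunch are positive because $Q\ge21$. The least height in the second is
$$B-P-(5Q^2-3Q)\ >\ \frac{B-KM}2-5M\ =\ \frac{K(K-3)-20}4\,M,$$
which is positive because $K\ge7$.

In the first bunch, $v\le u=U-\alpha$. In the second, $v=V-3Q\beta$ and $u\le V-2P\le U$. So (3) holds for both. The distances between their non-root vertices are $U+V-\alpha-3Q\beta$, and these fill
$$[B-Q^2+1,\ B+8Q^2].\tag{7}$$

The intervals (5), (6) and (7) cover $[1,B+8Q^2]$. The number of vertices is
$$KR(q+1)+2\cdot2Q+2(3Q+1)\ \le\ (K+10)R(q+1).\qquad\square$$

### 2.4. Proof of Theorem 1

Let $k=B+8Q^2$. We first note that vertices can be added to the trees of Proposition 5 without changing the distance set $[1,k]$.

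- In the caterpillar, attach any number of leaves of weight $1$ to the root at position $0$. They have $u=v=1$, so all distances remain at most $k$. The hop diameter remains at most $KR+5$.
- In the tree of maximum degree at most three, split an edge of weight at least $2$ into two edges of positive integer weight. This keeps all old distances and creates none larger than $k$. Since the tree has a path of weight $k$, such an edge exists as long as there are at most $k$ vertices.

**(a)** If $n\le10^6$, then $\frac12n^2-50n^{5/3}\le0$, and a path with unit weights suffices.

Let $n>10^6$. By Bertrand's postulate there is a prime $q$ with $n^{1/3}\le q\le2n^{1/3}$. Take
$$R=q+1,\qquad K=\left\lfloor\frac n{(q+1)^2}\right\rfloor-10.$$
Then $R$ is even, $Q=q^2$, and $(K+10)R(q+1)\le n$. Also $24<n/(q+1)^2\le q$, so $7\le K\le q$. Hence Proposition 5 applies. We have
$$(K-1)(q^2-1)\ \ge\ n-\frac{2n}{q+1}-12q^2\ \ge\ n-50n^{2/3}\ \ge\ \frac n2.$$
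Therefore
$$k\ \ge\ \binom K2(q^4-1)\ \ge\ \tfrac12\bigl((K-1)(q^2-1)\bigr)^2\ \ge\ \tfrac12n^2-50n^{5/3}.$$
The same estimate gives $k\ge n^2/8\ge n$. So either version of the tree can be enlarged to have exactly $n$ vertices.

**(b)** Fix an even $K\ge8$ and take $R=K$. For large $n$, let $q$ be the largest prime with $(K+10)K(q+1)\le n$. By the prime number theorem, $q\sim n/(K(K+10))$ as $n\to\infty$. Proposition 5, with added leaves, gives a caterpillar on $n$ vertices of hop diameter at most $K^2+5$ with
$$k\ \ge\ \left(\frac{(K-1)^3}{K(K+10)^2}-o(1)\right)\frac{n^2}2.$$
The first fraction tends to $1$ as $K\to\infty$. Choose $K$ so that it exceeds $1-\varepsilon$. $\square$

## 3. Trees with distinct distances

Let $T$, $n$, $\Delta$ and $b$ be as in Theorem 2, and put $N=\binom n2$.

We measure heights from the centre of $T$. If $\Delta$ is close to $N$, many distances are close to $\Delta$. This forces many heights close to $\Delta/2$, and hence some difference of heights must occur many times. On the other hand, we show that a difference can occur many times only if some path has many branch vertices.

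### 3.1. Repeated differences of heights

Root $T$ at the midpoint $o$ of the path of weight $\Delta$. If $o$ lies inside an edge, insert it as an auxiliary point. A *node* means a vertex of $T$ or the point $o$. The word *vertex* always refers to one of the $n$ original vertices.

Put $h(x)=d(o,x)$. Let $x\wedge y$ be the *meet* of $x$ and $y$, that is, their common ancestor farthest from $o$. Then
$$d(x,y)=h(x)+h(y)-2h(x\wedge y).\tag{8}$$

For each vertex $x$, at least one end $e$ of the path of weight $\Delta$ satisfies $d(x,e)=h(x)+\Delta/2$. Hence
$$a_x:=\Delta/2-h(x)=\Delta-d(x,e)$$
is a nonnegative integer. By (8),
$$a_x+a_y\le\Delta-d(x,y).\tag{9}$$

For an integer $\delta\ge0$, let $r(\delta)$ be the number of unordered pairs of distinct vertices whose heights differ by $\delta$.

**Lemma 6.** We have $r(0)\le1$, and $r(\delta)\le2b+4$ for every $\delta\ge1$.

*Proof.* Fix $\delta$. Write each pair counted by $r(\delta)$ as $(x,x')$ with $h(x)-h(x')=\delta$. When $\delta=0$, either order may be chosen. In this proof, "pair" always means one of these, and the meet of the pair is $x\wedge x'$.

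We claim that any two different pairs $(x,x')$ and $(y,y')$ satisfy
$$x\wedge y'\ne y\wedge x'.\tag{10}$$
Indeed, $h(x)+h(y')=h(y)+h(x')$. If the two meets in (10) were equal, (8) would give $d(x,y')=d(y,x')$. If this distance is zero, then $x=y'$ and $y=x'$. If it is positive, distinctness of distances gives $\{x,y'\}=\{y,x'\}$, and since $x\ne x'$ we get $x=y$ and $x'=y'$. In both cases $\{x,x'\}=\{y,y'\}$, a contradiction.

Suppose first that $\delta=0$. The meet $m$ of a pair $(x,x')$ satisfies $d(m,x)=d(m,x')$, so $m$ cannot be a vertex. Thus $m$ is the auxiliary point $o$, and $x,x'$ lie on its two opposite sides. Order all pairs so that their first entries lie on the same side. Two pairs would then violate (10), so $r(0)\le1$.

Now let $\delta\ge1$, and assume there is at least one pair. For a node $m$, divide the subtree rooted at $m$ into *parts*: the singleton $\{m\}$, and the subtrees rooted at the children of $m$. Two distinct nodes of this subtree have meet $m$ exactly when they lie in different parts.

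*(i) Pairs with the same meet.* Suppose different pairs $(x,x')$ and $(y,y')$ both have meet $m$. By (10), either $x,y'$ share a part at $m$, or $y,x'$ do. In either case $x,y$ lie in different parts, and so do $x',y'$.

So if $j$ pairs have meet $m$, their first entries lie in distinct parts, and so do their second entries. Each second entry then shares a part with at most one first entry. Every two pairs require such a coincidence, so $\binom j2\le j$. Hence $j\le3$.

*(ii) All meets lie on one path.* Choose a pair $(y,y')$ whose meet $m_0$ has the greatest height. Let $(x,x')$ be a pair with meet $m\ne m_0$. By the choice of $m_0$, the node $m$ is not a descendant of $m_0$. If it were not an ancestor either, then
$$x\wedge y'=m\wedge m_0=y\wedge x',$$
contrary to (10). So $m$ lies on the path from $o$ to $m_0$.

*(iii) A node $m\ne m_0$ is the meet of at most two pairs.* By (ii) we may assume that $m$ is a proper ancestor of $m_0$. Let $S$ be the part at $m$ that contains $m_0$. Then $S$ contains $y$ and $y'$. By (10), every pair with meet $m$ has an entry in $S$. By (i), at most one such pair has its first entry in $S$, and at most one has its second entry in $S$.

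*(iv) Counting.* If the meet of $(x,x')$ has only one child, then that meet is $x'$, and $d(x,x')=\delta$. Since distances are distinct, there is at most one such pair in the whole tree.

Every other meet is $o$ or a branch vertex. By (ii) there are at most $b+1$ of these meets. By (i) and (iii) they account for at most $2(b+1)+1$ pairs. In total, $r(\delta)\le2b+4$. $\square$

### 3.2. Proof of Theorem 2

We use Hilbert's integral inequality [9, Theorem 316]: every nonnegative $f\in L^2(0,\infty)$ satisfies
$$I(f):=\int_0^\infty\!\!\int_0^\infty\frac{f(\xi)f(\eta)}{\xi+\eta}\,d\xi\,d\eta\ \le\ \pi\int_0^\infty f(\xi)^2\,d\xi.\tag{11}$$
For each vertex $x$, let $f_x$ equal $1/n$ on the real interval $(a_x,a_x+n)$ and $0$ elsewhere. Put $f=\sum_xf_x$.

**Upper bound.** Since $|a_x-a_y|=|h(x)-h(y)|$, Lemma 6 gives
$$\begin{aligned}\int_0^\infty f^2&=\frac1{n^2}\sum_{x,y}\max\bigl(0,\ n-|a_x-a_y|\bigr)\\&=\frac1{n^2}\left(n^2+2n\,r(0)+2\sum_{\delta=1}^{n-1}(n-\delta)\,r(\delta)\right)\\&\le\frac{n^2+2n+(2b+4)n(n-1)}{n^2}\ \le\ 2b+5.\end{aligned}\tag{12}$$

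**Lower bound.** Each $f_x$ is a probability density with mean $a_x+n/2$. By Jensen's inequality for $t\mapsto1/t$, followed by (9),
$$I(f)\ \ge\ \sum_{x,y}\frac1{a_x+a_y+n}\ \ge\ 2\sum_{\{x,y\}}\frac1{\Delta-d(x,y)+n}.$$
The last sum is over the $N$ unordered pairs of distinct vertices. Their distances are distinct positive integers, so the $j$-th smallest is at least $j$. Therefore
$$I(f)\ \ge\ 2\sum_{j=1}^N\frac1{\Delta-j+n}\ \ge\ 2\log\frac{\Delta+n}{\Delta-N+n}.\tag{13}$$

Combining (11), (12) and (13), we obtain
$$\frac{\Delta+n}{\Delta-N+n}\ \le\ e^{\pi(b+5/2)}.\tag{14}$$
Since $\Delta\ge N$, this gives $\Delta-N+n\ge e^{-\pi(b+5/2)}N$, which is the first assertion.

For a Leech tree, $\Delta=N$, and the left side of (14) equals $(n+1)/2$. Thus $n<2e^{\pi(b+5/2)}$. Since $\frac52+\frac{\log2}\pi<3$, it follows that $b>\frac1\pi\log n-3$. $\square$

## 4. Remaining questions

The finiteness conjecture says that $\binom n2-L(n)\ge1$ for all large $n$. Theorem 1 shows that this deficiency is $O(n^{5/3})$. So the conjecture cannot be proved by showing that every large tree misses a fixed proportion of $[1,\binom n2]$, even among caterpillars or trees of maximum degree three. What is the true order of the deficiency?

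Calhoun, Ferland, Lister and Polhill [2] studied the dual problem of minimizing the largest distance when all distances are distinct. Can the largest distance be $(1+o(1))\binom n2$? By Theorem 2, any such sequence of trees must contain paths with unboundedly many branch vertices.
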